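\documentclass[11pt,a4paper]{article}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[bf,sf]{titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\minimize}{minimize}
\DeclareMathOperator*{\maximize}{maximize}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
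\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{\sffamily\bfseries The Chambolle--Pock method attains the optimal last-iterate rate $O(1/N)$ with a step-size schedule alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
With constant parameters, the last iterate of the Chambolle--Pock method has a worst-case KKT residual of order $1/\sqrt N$. We prove that a predetermined step-size schedule gives the optimal order $1/N$, without averaging, anchoring, added momentum, or restarts. The result holds for nonsmooth convex problems in real Hilbert spaces whenever the primal or the dual domain is bounded. The schedule keeps $\theta=1$ and the product of the step sizes fixed, and varies only their ratio. On sharp problems, such as matrix games and linear programs with bounded variables, a geometric schedule gives a complexity that is linear rather than quadratic in the condition number. If both domains may be unbounded, no schedule with bounded extrapolation parameters and step-size products improves on $1/\sqrt N$.
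\end{abstract}

\noindent\textbf{\textsf{Mathematics subject classification 2020.}} 47J25, 49M29, 65K05, 90C25, 93D30

\section{Introduction}\label{sec:intro}

We study the Chambolle--Pock method~\cite{CP11}, or primal-dual hybrid gradient (PDHG) method, for the saddle-point problem
\begin{equation}\label{eq:saddle}
  \minimize_{x\in\calH}\ \maximize_{y\in\calG}\quad \calL(x,y)=f(x)+\inner{Lx}{y}-g^*(y).
\end{equation}
The associated primal problem is to minimize $F(x)=f(x)+g(Lx)$, and the dual problem is to minimize $g^*(y)+f^*(-L^*y)$. Our standing hypotheses are as follows.

\begin{assumption}\label{ass:main}
\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $L:\calH\to\calG$ is a bounded linear operator between real Hilbert spaces.
\item $f:\calH\to\reals\cup\{+\infty\}$ and $g:\calG\to\reals\cup\{+\infty\}$ are proper, convex, and lower semicontinuous.
\item The operator $A(x,y)=(\partial f(x)+L^*y)\times(\partial g^*(y)-Lx)$ has a zero.
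\end{enumerate}
\end{assumption}

Write $X=\dom f$ and $Y=\dom g^*$. The zeros of $A$, or \emph{KKT points}, are the saddle points of $\calL$ on $X\times Y$. They form a closed convex set $X^\star\times Y^\star$. We call $\dist(0,Az)$ the \emph{KKT residual} of $z$. Starting from $z^0=(x^0,y^0)$, the method computes $z^k=(x^k,y^k)$ by
\begin{equation}\label{eq:CP}
  (\forall k\ge1)\quad
  \left[
  \begin{aligned}
    x^{k}&=\prox_{\tau_k f}\bigl(x^{k-1}-\tau_kL^*y^{k-1}\bigr),\\
    y^{k}&=\prox_{\sigma_k g^*}\bigl(y^{k-1}+\sigma_kL(x^{k}+\theta_k(x^{k}-x^{k-1}))\bigr),
  \end{aligned}
  \right.
\end{equation}
where $\tau_k,\sigma_k>0$ and $\theta_k\in\reals$.

For constant parameters, convergence was first proved with $\theta=1$ and $\tau\sigma\norm L^2<1$ in~\cite{CP11}, and this case was identified as a preconditioned proximal point method in~\cite{HY12}. Weak convergence was extended to $\theta>1/2$ in~\cite{BUG26} and to $0<\theta\le1/2$ in~\cite{U26}. The latter paper stresses the importance of understanding the iteration itself, with no restart or correction attached, and is our starting point.

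The main weakness of the unmodified iteration is its speed. For $\theta=1$, the average of the first $N$ iterates has a duality gap of order $1/N$~\cite{CP11,CP16}, but the last iterate is only guaranteed a residual of order $1/\sqrt N$, and this is tight~\cite{LY22}. The same separation occurs for related methods~\cite{DY16,GPDO20}. The known remedies change the algorithm. Anchoring gives a residual of order $1/N$~\cite{Kim21,Lie21,LY24}, additional momentum sequences give a nonergodic objective error of order $1/N$~\cite{LL19,TZ20}, and restarts improve the linear rate on linear programs~\cite{AHLL23}.

We show that no such change is needed when one of the two domains is bounded. It is enough to vary the ratio of the step sizes.

\begin{assumption}\label{ass:steps}
The sequence $(z^k)$ is generated by \eqref{eq:CP} with $\theta_k=1$. There are numbers $\gamma,D>0$ with $\gamma\norm L\le1$ and weights $\omega_k>0$ such that one of the following holds.
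\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\diam Y\le D$, $y^0\in Y$, and $(\tau_k,\sigma_k)=(\gamma\omega_k,\gamma/\omega_k)$. We set $M=D+\dist(x^0,X^\star)$.
\item $\diam X\le D$, $x^0\in X$, and $(\tau_k,\sigma_k)=(\gamma/\omega_k,\gamma\omega_k)$. We set $M=D+\dist(y^0,Y^\star)$.
\end{enumerate}
\end{assumption}

The set $Y$ is bounded exactly when $g$ is Lipschitz continuous, so case (a) covers total variation models, $\ell_1$ and hinge losses, and matrix games. Case (b) covers linear and conic programs with bounded variables.

\begin{theorem}[Optimal last-iterate rate]\label{thm:main}
There is a numerical constant $C$ with the following property. Let $N\ge1$, and suppose that Assumptions~\ref{ass:main} and~\ref{ass:steps} hold with
\begin{equation}\label{eq:cubic}
  \omega_k=\omega_{2N+1-k}=\Bigl(\frac{N+20-k}{N+19}\Bigr)^{3},\qquad 1\le k\le N.
\end{equation}
Then
\[
  \dist(0,Az^{2N})\le\frac{CM}{\gamma N}.
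\]
Moreover, the primal objective error at $x^{2N}$ in case (a), and the dual objective error at $y^{2N}$ in case (b), are at most $CM^2/(\gamma N)$.
\end{theorem}

The schedule uses only $N$ and an upper bound on $\norm L$. It does not depend on $D$ or $M$, and every step obeys the classical condition $\tau_k\sigma_k\norm L^2\le1$. If both domains are bounded, the duality gap at $z$ is at most $\diam(X\times Y)\dist(0,Az)$, so the last iterate also has a gap of order $1/N$.

\begin{theorem}[Accelerated linear rate]\label{thm:linear}
There is a numerical constant $C$ with the following property. Suppose that Assumptions~\ref{ass:main} and~\ref{ass:steps}(a) hold and that, for some $\alpha\in(0,1]$ and all $(x,y)\in X\times Y$,
\begin{equation}\label{eq:sharp}
  \gamma\,(F(x)-\min F)\ge\alpha M\dist(x,X^\star),\qquad
  \gamma\dist(0,A(x,y))\ge\alpha\dist(y,Y^\star).
\end{equation}
Let $m\ge C/\alpha$ be an integer, let $N$ be a positive multiple of $m$, and let
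\[
  \omega_k=\omega_{2N+1-k}=\e^{-(k-1)/m},\qquad 1\le k\le N.
\]
Then
\[
  \dist(0,Az^{2N})\le\frac{CM}{\gamma}\,\e^{-N/(4m)}.
\]
The same holds in case (b) if the primal and dual problems exchange roles in \eqref{eq:sharp}.
\end{theorem}

Thus $O(\alpha^{-1}\log(1/\epsilon))$ iterations give a residual of $\epsilon M/\gamma$. Condition \eqref{eq:sharp} holds for some $\alpha$ whenever the spaces are finite-dimensional and $f$ and $g$ are polyhedral. The first inequality then follows from Hoffman's bound~\cite{Hof52}, and the second from Robinson's local error bound for polyhedral multifunctions~\cite{Rob81} and the boundedness of $Y$. For comparison, it is shown in~\cite{AHLL23}, for a condition number $\kappa$ defined through the normalized duality gap, that constant steps need $\Omega(\kappa^2\log(1/\epsilon))$ iterations while restarts need $O(\kappa\log(1/\epsilon))$.

Our last result shows that the order in Theorem~\ref{thm:main} is optimal, and that both the schedule and the bounded domain are needed.

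\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $N\ge1$ and parameters $(\tau_k,\sigma_k,\theta_k)_{k=1}^N$, and let $\Gamma\ge1$ satisfy $(1+|\theta_k|)\tau_k\sigma_k\le\Gamma$ for all $k$. Each of the following occurs for some instance of Assumption~\ref{ass:main} with $\norm L\le1$ and some $z^0\in X\times Y$ within distance $1$ of a KKT point.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $X$ and $Y$ are unit balls and $\dist(0,Az^N)\ge1/(6N)$.
\item Provided the parameters do not depend on $k$: $X$ and $Y$ are unit balls and $\dist(0,Az^N)\ge1/(6\sqrt{\Gamma N})$.
\item $X=Y=\reals$ and $\dist(0,Az^N)\ge1/(2\sqrt{\Gamma N})$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are versions of known bounds~\cite{LY22,Nem92,OX21}, included for completeness. Part (iii) also explains how the schedule works. On a weakly coupled bilinear problem, each step of \eqref{eq:CP} nearly preserves area, so it cannot contract both variables. Lowering $\tau_k/\sigma_k$ instead moves the error from $x$ into $y$, where a bounded domain cuts it off. Raising the ratio again distributes the remaining error over both variables.

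Acceleration by step sizes alone is known for gradient descent~\cite{AP25,Gri24}. For saddle-point problems, the closest results that we know are those of Shugart and Altschuler~\cite{SA25}, who use time-varying, asymmetric, and negative steps in gradient descent-ascent, and of Wu, Zheng, Cai, and Luo~\cite{WZCL26}, who accelerate the last iterate of the extragradient method with power-law steps. Both concern smooth unconstrained problems, and the acceleration in~\cite{WZCL26} is for biaffine objectives. We are not aware of an earlier improvement on the residual rate $1/\sqrt N$ by step sizes alone that allows constraints or general nonsmooth terms.

Moving $\tau_k$ and $\sigma_k$ in opposite directions is itself an old idea. It accelerates the method under strong convexity~\cite[Algorithm~2]{CP11}, and the linear programming solver PDLP adjusts the ratio heuristically through its primal weight~\cite{PDLP21}. Our analysis also borrows from the subgradient method. The moving comparison point in Definition~\ref{def:V} adapts a technique of Zamani and Glineur~\cite{ZG25}; we pair it with a dual comparison point that is averaged backward in time. Horizon-dependent schedules for the last iterate appear in~\cite{JNN19,ZG25}, and geometric steps for sharp functions in~\cite{Gof77}. The plan of reducing first the objective and then the residual is familiar from smooth minimization~\cite{Nes12}.

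\subsection{Notation and preliminaries}

We follow the terminology of~\cite{BC17}. In particular, $g^*$ is the convex conjugate of $g$, and $p=\prox_{\tau f}(x)$ if and only if $(x-p)/\tau\in\partial f(p)$. The indicator function of a set $S$ is $\iota_S$, and $\calH\times\calG$ carries the product inner product. For $b\ge0$, we write $a\lesssim b$ if $a\le Cb$ for a numerical constant $C$, and $C_1,C_2,\dots$ denote positive numerical constants.

Adding the subgradient inequalities for $f$ and $g^*$ shows that, if $z=(x,y)$ and $r\in Az$, then
\begin{equation}\label{eq:subgrad}
  (\forall(u,v)\in X\times Y)\quad\calL(x,v)-\calL(u,y)\le\inner{r}{z-(u,v)}.
\end{equation}

\subsection{Organization}

Section~\ref{sec:aux} puts the two cases of Assumption~\ref{ass:steps} in a common form. Section~\ref{sec:lyap} gives one Lyapunov inequality for decreasing weights and one for increasing weights. Sections~\ref{sec:main}--\ref{sec:lower} contain the proofs of the three theorems, and Section~\ref{sec:conclusion} lists open questions.

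\section{Auxiliary inequalities}\label{sec:aux}

Assumptions~\ref{ass:main} and~\ref{ass:steps} are in force until the end of Section~\ref{sec:linear}. Multiplying $f$, $g^*$, and $L$ by $\gamma$ and dividing the step sizes by $\gamma$ leaves the iterates unchanged, and multiplies $\calL$ and $A$ by $\gamma$. We may therefore take $\gamma=1$.

In case (a), set $B=-L$. In case (b), set $B=-L^*$ and exchange the names of the two variables, together with those of the spaces, domains, solution sets, and components of $A$; the function $\calL(x,y)$ is then replaced by $-\calL(y,x)$. This preserves \eqref{eq:subgrad}. In both cases, $\calL$ is now convex-concave on $X\times Y$, and
\[
  \diam Y\le D,\qquad y^0\in Y,\qquad\norm B\le1,\qquad M=D+\dist(x^0,X^\star).
\]
From now on $F(x)=\sup_{y\in Y}\calL(x,y)$. This is the primal objective in case (a) and the dual objective in case (b). It is finite on $X$ because $Y$ is bounded, and its minimum $F^\star$ is the saddle value.

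\begin{definition}\label{def:Q}
Let $Q(a,c)=\norm a^2+2\inner{Ba}{c}+\norm c^2$. For $k\ge1$, define
\[
  p^k=\frac{x^k-x^{k-1}}{\sqrt{\omega_k}},\qquad q^k=\sqrt{\omega_k}\,(y^k-y^{k-1}),\qquad E_k=Q(p^k,q^k),
\]
\[
  r^k=(r_x^k,r_y^k)=-\Bigl(\frac{p^k+B^*q^k}{\sqrt{\omega_k}},\ \sqrt{\omega_k}\,(Bp^k+q^k)\Bigr).
\]
\end{definition}

Since $\norm B\le1$, the function $\sqrt Q$ is a seminorm, and
\begin{equation}\label{eq:Q}
  \max\bigl\{\norm{a+B^*c},\ \norm{Ba+c},\ \bigl|\norm a-\norm c\bigr|\bigr\}\le\sqrt{Q(a,c)}\le\norm a+\norm c.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $k\ge1$. Then $z^k\in X\times Y$, $r^k\in Az^k$, and
\begin{gather}
  \norm{r_x^k}^2\le E_k/\omega_k,\qquad\norm{r_y^k}^2\le\omega_kE_k,\label{eq:res}\\
  F(x^k)\le\calL(z^k)+D\sqrt{\omega_kE_k}.\label{eq:FL}
\end{gather}
For all $(u,v)\in X\times Y$,
\begin{multline}\label{eq:step}
  2\omega_k\bigl(\calL(x^k,v)-\calL(u,y^k)\bigr)+\omega_kE_k\\
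  \le Q\bigl(u-x^{k-1},\omega_k(v-y^{k-1})\bigr)-Q\bigl(u-x^k,\omega_k(v-y^k)\bigr).
\end{multline}
Finally, if $\omega_k\le\omega_{k+1}\le2\omega_k$, then
\begin{equation}\label{eq:p}
  \norm{p^{k+1}}^2\le2(E_k+E_{k+1}).
\end{equation}
\end{lemma}

\begin{proof}
In the original variables, the optimality conditions for \eqref{eq:CP} read
\begin{align*}
  \xi^k:=(x^{k-1}-x^k)/\tau_k+L^*(y^k-y^{k-1})&\in\partial f(x^k)+L^*y^k,\\
  (y^{k-1}-y^k)/\sigma_k+L(x^k-x^{k-1})&\in\partial g^*(y^k)-Lx^k.
\end{align*}
In both cases this says $r^k\in Az^k$, which implies $z^k\in X\times Y$. The bounds \eqref{eq:res} follow from \eqref{eq:Q}. Taking $u=x^k$ in \eqref{eq:subgrad} and the supremum over $v$ gives \eqref{eq:FL}. Expanding $Q$ shows that the right-hand side of \eqref{eq:step} equals $2\omega_k\inner{r^k}{z^k-(u,v)}+\omega_kE_k$, so \eqref{eq:step} follows from \eqref{eq:subgrad}.

For \eqref{eq:p}, return to the original variables. The vectors $\xi^k$ and $(x^k-x^{k+1})/\tau_{k+1}$ are values of the monotone operator $\partial f+L^*y^k$ at $x^k$ and $x^{k+1}$, respectively. Hence $\norm{x^{k+1}-x^k}\le\tau_{k+1}\norm{\xi^k}$. Since $\tau_k\norm{\xi^k}^2\le E_k$ by \eqref{eq:res},
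\[
  \norm{x^{k+1}-x^k}^2/\tau_{k+1}\le(\tau_{k+1}/\tau_k)E_k.
\]
In case (a), this gives $\norm{p^{k+1}}^2\le2E_k$. In case (b), it gives $\norm{q^{k+1}}^2\le E_k$, and then $\norm{p^{k+1}}\le\sqrt{E_{k+1}}+\sqrt{E_k}$ by \eqref{eq:Q}.
\end{proof}

\section{Lyapunov analysis}\label{sec:lyap}

Consider first $m$ iterations with $\omega_1\ge\dots\ge\omega_m$. Choose $S_m>0$ and $\Lambda\in(0,+\infty]$, and set
\[
  S_{k-1}=S_k+\omega_k,\qquad T_k=\Lambda+\tfrac43S_k,\qquad
  s_k=\frac{\omega_k}{S_{k-1}},\qquad\mu_k=\frac{\omega_k}{T_{k-1}},\qquad
  \Pi_k=\prod_{i=k}^m\frac1{1+\mu_i},
\]
with the convention $1/\infty=0$. We require
\begin{equation}\label{eq:cond}
  s_k\le\tfrac15\quad(1\le k\le m),\qquad\omega_k-\omega_{k+1}\le6s_k\omega_k\quad(1\le k<m).
\end{equation}
Note that $\mu_k\le3s_k/4\le3/20$.

\begin{definition}[Lyapunov function]\label{def:V}
Fix $x^\star\in X^\star$, $w\in X$, and $v\in Y$. Starting from $u^1=x^\star$ and $v^m=v$, define points $u^k\in X$ forward in time and $v^k\in Y$ backward in time by
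\[
  (1+\mu_k)u^{k+1}=(1-s_k)u^k+s_kx^k+\mu_kw,\qquad v^{k-1}=(1-s_k)v^k+s_ky^k,
\]
for $1\le k\le m$. Let $c^k=\omega_{k+1}(v^{k+1}-y^k)$ for $0\le k<m$ and $c^m=\omega_m(v-y^m)$. For $0\le k\le m$, define
\[
  \calV(k)=\calL(u^{k+1},v^k)-F(w)+\frac{Q(u^{k+1}-x^k,c^k)}{2S_k}-\frac{\norm{u^{k+1}-w}^2}{2T_k}.
\]
\end{definition}

The points $u^k$ and $v^k$ occur only in the analysis. It is important that $u^k$ does not depend on $v$.

\begin{proposition}[Lyapunov inequality for decreasing weights]\label{prop:down}
Suppose that \eqref{eq:cond} holds. Then
\begin{equation}\label{eq:V}
  (1+\mu_k)\calV(k)\le\calV(k-1)+185s_k^2\omega_kD^2,\qquad1\le k\le m.
\end{equation}
Consequently, for all $x^\star\in X^\star$ and $w\in X$, there is a point $u\in X$ such that
\begin{multline}\label{eq:down}
  F(u)-F(w)+\frac{\norm{u-x^m}^2}{4S_m}-\frac{\norm{u-w}^2}{2T_m}\\
  \le\Pi_1\frac{(\norm{x^0-x^\star}+\omega_1D)^2}{2S_0}+\frac{\omega_m^2D^2}{2S_m}+185D^2\sum_{k=1}^m\Pi_ks_k^2\omega_k.
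\end{multline}
\end{proposition}

\begin{proof}
Fix $k$ and drop the index from $s_k$, $\mu_k$, and $\omega_k$. Put
\[
  a=u^k-x^k,\qquad b=u^{k+1}-w,\qquad c=\omega(v^k-y^k).
\]
Convexity in the first variable and concavity in the second give
\begin{align*}
  (1+\mu)\calL(u^{k+1},v^k)&\le(1-s)\calL(u^k,v^k)+s\calL(x^k,v^k)+\mu F(w),\\
  \calL(u^k,v^{k-1})&\ge(1-s)\calL(u^k,v^k)+s\calL(u^k,y^k).
\end{align*}
Subtracting, and applying \eqref{eq:step} at $(u^k,v^k)$, we obtain
\[
  (1+\mu)\bigl(\calL(u^{k+1},v^k)-F(w)\bigr)\le\calL(u^k,v^{k-1})-F(w)+\frac{Q(u^k-x^{k-1},c^{k-1})-Q(a,c)}{2S_{k-1}}.
\]
The definitions give
\[
  u^{k+1}-x^k=(1-s)a-\mu b,\qquad u^k-w=(1+\mu)b+sa,\qquad S_k=(1-s)S_{k-1}.
\]
Therefore $2\bigl((1+\mu)\calV(k)-\calV(k-1)\bigr)\le I_1+I_2$, where
\begin{align*}
  I_1&=(1+\mu)\Bigl(\frac{\norm{(1-s)a-\mu b}^2}{S_k}-\frac{\norm b^2}{T_k}\Bigr)-\frac{\norm a^2}{S_{k-1}}+\frac{\norm{(1+\mu)b+sa}^2}{T_{k-1}},\\
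  I_2&=\frac s\omega\Bigl(2\inner{Ba}{(1+\mu)c^k-c}-2\mu\frac{1+\mu}{1-s}\inner{Bb}{c^k}+\frac{1+\mu}{1-s}\norm{c^k}^2-\norm c^2\Bigr).
\end{align*}

To estimate $I_1$, use $1/S_{k-1}=s/\omega$, $1/T_{k-1}=\mu/\omega$, and $1/T_k\ge(1+4\mu/3)\mu/\omega$. The terms containing $\inner ab$ cancel, and
\[
  I_1\le-\frac{s(s-\mu)}{\omega}\norm a^2-\frac{(1+\mu)\mu^2}{\omega}\Bigl(\frac13-\frac s{1-s}\Bigr)\norm b^2
  \le-\frac{\norm{sa}^2}{4\omega}-\frac{\norm{\mu b}^2}{12\omega}.
\]

To estimate $I_2$, note that $\norm c,\norm{c^k}\le\omega D$. If $k<m$, then $\norm{v^{k+1}-v^k}\le s_{k+1}D$ and $s_{k+1}\le s/(1-s)\le2s$, so \eqref{eq:cond} gives $\norm{c^k-c}\le8s\omega D$. This also holds for $k=m$, where $c^m=c$. Hence
\[
  \norm{(1+\mu)c^k-c}\le9s\omega D,\qquad\norm{c^k}^2-\norm c^2\le16s\omega^2D^2.
\]
Since $(1+\mu)/(1-s)\le\min\{3/2,\,1+3s\}$, it follows that
\[
  I_2\le18sD\norm{sa}+3sD\norm{\mu b}+19s^2\omega D^2.
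\]
Young's inequality now gives $I_1+I_2\le(324+27+19)s^2\omega D^2$, which is \eqref{eq:V}.

Iterating \eqref{eq:V} yields $\calV(m)\le\Pi_1\calV(0)+185D^2\sum_k\Pi_ks_k^2\omega_k$. Let $u=u^{m+1}$. By \eqref{eq:Q} and $\calL(x^\star,v^0)\le F^\star\le F(w)$,
\begin{align*}
  \calV(0)&\le\frac{(\norm{x^0-x^\star}+\omega_1D)^2}{2S_0},\\
  \calV(m)&\ge\calL(u,v)-F(w)+\frac{\frac12\norm{u-x^m}^2-\omega_m^2D^2}{2S_m}-\frac{\norm{u-w}^2}{2T_m}.
\end{align*}
Combining the three bounds and taking the supremum over $v\in Y$ proves \eqref{eq:down}.
\end{proof}

For constant weights, $E_k$ is nonincreasing, as for every proximal point method. The next result shows that, when the weight increases, any first-order growth of $E_k$ is paid for by a decrease of the Lagrangian.

\begin{proposition}[Lyapunov inequality for increasing weights]\label{prop:up}
Let $k\ge1$, suppose that $\omega_k\le\omega_{k+1}\le2\omega_k$, and put $h=\sqrt{\omega_{k+1}/\omega_k}-1$. Then
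\[
  E_{k+1}+2h\calL(z^{k+1})\le E_k+2h\calL(z^k)+2h^2(E_k+E_{k+1}).
\]
\end{proposition}

\begin{proof}
Let $\ell=\calL(z^{k+1})-\calL(z^k)$. Apply \eqref{eq:subgrad} at $z^k$ and at $z^{k+1}$, both times with $(u,v)=(x^k,y^{k+1})$, and add the results. Then do the same with $(u,v)=(x^{k+1},y^k)$. This gives
\begin{align*}
  \ell&\le-\inner{p^{k+1}+B^*q^{k+1}}{p^{k+1}}+(1+h)^{-1}\inner{Bp^k+q^k}{q^{k+1}},\\
  -\ell&\le(1+h)\inner{p^k+B^*q^k}{p^{k+1}}-\inner{Bp^{k+1}+q^{k+1}}{q^{k+1}}.
\end{align*}
Multiply the first inequality by $1+h$ and add the second. With $a=p^{k+1}-p^k$ and $c=q^{k+1}-q^k$, we get
\begin{align*}
  h\ell&\le-(1+h)\inner{a+B^*c}{p^{k+1}}-\inner{Ba+c}{q^{k+1}}\\
  &=-\tfrac12\bigl(E_{k+1}-E_k+Q(a,c)\bigr)-h\inner{a+B^*c}{p^{k+1}}.
\end{align*}
By \eqref{eq:Q}, the last term is at most $\frac12Q(a,c)+\frac12h^2\norm{p^{k+1}}^2$. Now use \eqref{eq:p}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

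Let $n=N+19$ and $\varepsilon=n^{-3}$, and let $x^\star$ be the projection of $x^0$ onto $X^\star$. We first show that $F$ cannot decrease much near the midpoint $\bar x=x^N$, at any length scale. This limits the decrease of the Lagrangian during the second half, and hence the growth of $E_k$.

\paragraph{Step 1: the first half.}
For $1\le k\le N$, write $j=n+1-k$, so that $20\le j\le n$ and $\omega_k=\varepsilon j^3$. We apply Proposition~\ref{prop:down} with $m=N$ and $S_N=190^2\varepsilon$. Then
\[
  S_{k-1}=\frac{\varepsilon j^2(j+1)^2}{4},\qquad\frac3j\le s_k=\frac{4j}{(j+1)^2}\le\frac4j.
\]
Since $\omega_k-\omega_{k+1}\le3\omega_k/j$, condition \eqref{eq:cond} holds. Take $\Lambda=\varepsilon t^4$ with $t\ge30$, so that $16S_N\le\Lambda\le T_N\le2\Lambda$.

The function $\mu\mapsto5\log(1+\mu)+3\log(1-4\mu/3)$ is concave, vanishes at $0$, and is positive at $3/20$. Hence
\[
  (1+\mu_k)^{-1}\le(1-4\mu_k/3)^{3/5}=(T_k/T_{k-1})^{3/5}.
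\]
Together with $T_{k-1}\ge\varepsilon j^4/3$, this gives $\Pi_k\le\min\{1,3(t/j)^{12/5}\}$. Consequently,
\[
  \sum_{k=1}^N\Pi_ks_k^2\omega_k\le16\varepsilon\sum_{j\ge20}j\min\{1,3(t/j)^{12/5}\}\lesssim\varepsilon t^2.
\]
Also $\Pi_1\le3(t/n)^2$, $S_0\ge n/4$, and $\omega_N^2/S_N\lesssim\varepsilon$. The right-hand side of \eqref{eq:down} is therefore at most $C_1M^2\varepsilon t^2$. On its left-hand side we use
\[
  \frac{\norm{u-w}^2}{2T_N}\le\frac{\norm{u-\bar x}^2}{8S_N}+\frac{\norm{w-\bar x}^2}{\Lambda}.
\]
We conclude that the finite number
\[
  \bar F=\inf_{u\in X}\Bigl(F(u)+\frac{\norm{u-\bar x}^2}{8S_N}\Bigr)
\]
satisfies
\begin{equation}\label{eq:scales}
  (\forall w\in X)(\forall t\ge30)\quad\bar F\le F(w)+\frac{\norm{w-\bar x}^2}{\varepsilon t^4}+C_1M^2\varepsilon t^2.
\end{equation}
Choose $\hat x\in X$ attaining the infimum up to $M^2\varepsilon$. Taking $w=\hat x$ and $t=30$ in \eqref{eq:scales} gives $\norm{\hat x-\bar x}^2/(16S_N)\lesssim M^2\varepsilon$. Thus
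\begin{equation}\label{eq:xhat}
  F(\hat x)\le\bar F+M^2\varepsilon,\qquad\norm{\hat x-\bar x}\lesssim M\varepsilon.
\end{equation}

\paragraph{Step 2: the turning point.}
In this step and the next, we shift the iteration counter so that the second half consists of the iterations $j=20,\dots,n$. Then $x^{19}=\bar x$ and $\omega_j=\varepsilon j^3$. Put
\[
  \delta_j=\bar F-\calL(z^j).
\]
Let $d=(\bar x-\hat x)/\sqrt{\omega_{20}}$. We have $\norm d\lesssim M\sqrt\varepsilon$ by \eqref{eq:xhat}, and $\norm{q^{20}}\le\sqrt{\omega_{20}}D\lesssim M\sqrt\varepsilon$. Inequality \eqref{eq:subgrad} at $z^{20}$ with $(u,v)=(\hat x,y^{20})$, followed by Young's inequality, gives
\[
  \calL(z^{20})-F(\hat x)\le-\inner{p^{20}+B^*q^{20}}{p^{20}+d}\le-\tfrac12\norm{p^{20}}^2+C_2M^2\varepsilon.
\]
By \eqref{eq:xhat}, $\frac12\norm{p^{20}}^2\le\delta_{20}+(C_2+1)M^2\varepsilon$. Since $E_{20}\le2\norm{p^{20}}^2+2\norm{q^{20}}^2$, we obtain
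\begin{equation}\label{eq:turn}
  -\delta_{20}\le C_3M^2\varepsilon,\qquad E_{20}\le4\delta_{20}+C_3M^2\varepsilon.
\end{equation}

\paragraph{Step 3: the second half.}
Let $K$ be the smallest number in $[1,+\infty)$ such that
\begin{equation}\label{eq:K}
  E_j\le K^2M^2\varepsilon j,\qquad20\le j\le n.
\end{equation}
We show that $K\lesssim1$. First, $\norm{p^j}\lesssim KM\sqrt{\varepsilon j}$. This follows from \eqref{eq:p} for $j>20$, and from $\norm{p^{20}}\le\sqrt{E_{20}}+\norm{q^{20}}$ for $j=20$. Hence
\[
  \norm{x^j-\bar x}\le\sum_{i=20}^j\sqrt{\omega_i}\,\norm{p^i}\lesssim KM\varepsilon j^3.
\]
Taking $w=x^j$ and $t=2K^{1/3}j$ in \eqref{eq:scales} gives $\bar F-F(x^j)\lesssim K^{2/3}M^2\varepsilon j^2$. By \eqref{eq:FL} and \eqref{eq:K}, we also have $F(x^j)-\calL(z^j)\le KM^2\varepsilon j^2$. Therefore
\begin{equation}\label{eq:delta}
  \delta_j\lesssim KM^2\varepsilon j^2,\qquad20\le j\le n.
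\end{equation}
This bound is linear in $K$, whereas \eqref{eq:K} is quadratic.

Let $h_j=(1+1/j)^{3/2}-1$. The mean value theorem gives $0\le h_j\le2/j$ and $0\le h_{j-1}-h_j\le2/(j(j-1))$ for $j\ge20$. Fix $J$ with $20\le J\le n$. Summing Proposition~\ref{prop:up} over $20\le j<J$, and then summing by parts, we get
\begin{align*}
  E_J\le{}&E_{20}-2h_{20}\delta_{20}+2h_J\delta_J+2\sum_{j=21}^J(h_{j-1}-h_j)\delta_j\\
  &+2\sum_{j=20}^{J-1}h_j^2(E_j+E_{j+1}).
\end{align*}
By \eqref{eq:turn} and \eqref{eq:delta}, the terms in the first line of the right-hand side sum to at most $C_4KM^2\varepsilon J$. By \eqref{eq:K}, the second line is at most
\[
  K^2M^2\varepsilon\sum_{j=20}^{J-1}\frac{8(2j+1)}{j^2}\le\frac{41}{50}K^2M^2\varepsilon J.
\]
Since $J$ was arbitrary, the minimality of $K$ implies that $K=1$ or $K^2\le C_4K+\frac{41}{50}K^2$. In either case $K\lesssim1$.

\paragraph{Step 4: conclusion.}
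We return to the original counter. Since $\omega_{2N}=1$, Lemma~\ref{lem:basic} and \eqref{eq:K} give
\[
  \dist(0,Az^{2N})^2\le\norm{r^{2N}}^2\le2E_{2N}\le2K^2M^2/n^2,
\]
which is the residual bound.

For the objective error, fix $y^\star\in Y^\star$ and put $d_k=Q(x^\star-x^k,\omega_k(y^\star-y^k))^{1/2}$. The left-hand side of \eqref{eq:step} is nonnegative at $(u,v)=(x^\star,y^\star)$. Hence $d_1\le M$ and $d_k\le d_{k-1}+|\omega_k-\omega_{k-1}|D$ for $k\ge2$. The weights have total variation at most $2$, so $\norm{x^{2N}-x^\star}\le d_{2N}+D\le4M$. Finally, \eqref{eq:subgrad} with $u=x^\star$ gives
\[
  F(x^{2N})-F^\star\le5M\norm{r^{2N}}\lesssim M^2/N.
\]
This completes the proof.\qed

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Let $K=90$ and assume that $m\ge200K^2/\alpha$.

\paragraph{Step 1: the first half.}
We claim that
\begin{equation}\label{eq:dist}
  \dist(x^i,X^\star)\le KM\e^{-i/m},\qquad i=0,m,2m,\dots,N.
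\end{equation}
This is clear for $i=0$. Suppose that it holds for some $i<N$, put $\omega=\e^{-i/m}$, and let $x^\star$ be the projection of $x^i$ onto $X^\star$. We apply Proposition~\ref{prop:down} to the $m$ iterations that start from $z^i$, with $w=x^\star$, $\Lambda=+\infty$, and $S_m=m\omega/K^2$. The weights of these iterations lie in $[\omega/\e,\omega]$, so
\[
  m\omega/\e\le S_0\le2m\omega,\qquad\frac1{6m}\le s_k\le\frac{K^2}m.
\]
As $1-\e^{-1/m}\le1/m$, condition \eqref{eq:cond} holds. Moreover,
\[
  \sum_{k=1}^ms_k^2\omega_{i+k}\le\omega^2\sum_{k=1}^m\Bigl(\frac1{S_k}-\frac1{S_{k-1}}\Bigr)\le\frac{K^2\omega}m.
\]
Thus \eqref{eq:down} gives a point $u\in X$ with
\[
  F(u)-F^\star+\frac{K^2\norm{u-x^{i+m}}^2}{4m\omega}\le\Bigl(2\e+\frac12+185\Bigr)\frac{K^2M^2\omega}m\le\frac{200K^2M^2\omega}m.
\]
It follows that $\norm{u-x^{i+m}}\le29M\omega$ and, by the first inequality in \eqref{eq:sharp}, that $\dist(u,X^\star)\le M\omega$. Since $30\le K/\e$, this proves \eqref{eq:dist} for $i+m$.

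\paragraph{Step 2: the turning point.}
Let $\omega=\omega_{N+1}$, so that $\e^{-N/m}\le\omega\le2\e^{-N/m}$. Let $x^\star$ be the projection of $x^N$ onto $X^\star$, and let $y^\star\in Y^\star$. By \eqref{eq:step} at $(x^\star,y^\star)$, \eqref{eq:Q}, and \eqref{eq:dist},
\[
  \omega E_{N+1}+Q\bigl(x^\star-x^{N+1},\omega(y^\star-y^{N+1})\bigr)\le(K+1)^2M^2\omega^2.
\]
Hence $E_{N+1}\lesssim M^2\omega$ and $\norm{x^{N+1}-x^\star}\lesssim M\omega$. Using \eqref{eq:subgrad} with $(u,v)=(x^\star,y^{N+1})$ and then \eqref{eq:res}, we obtain
\[
  \calL(z^{N+1})-F^\star\le\norm{r_x^{N+1}}\,\norm{x^{N+1}-x^\star}\lesssim M^2\omega.
\]

\paragraph{Step 3: the second half.}
Let $h=\e^{1/(2m)}-1$, so that $h\le1/m\le\alpha/8$. For $N<k\le2N$, define
\[
  \calW(k)=E_k+2h\bigl(\calL(z^k)-F^\star\bigr).
\]
By Step 2, $\calW(N+1)\lesssim M^2\e^{-N/m}$. Let $v$ be the projection of $y^k$ onto $Y^\star$. Since $F^\star\le\calL(x^k,v)$, inequality \eqref{eq:subgrad}, the second inequality in \eqref{eq:sharp}, and \eqref{eq:res} give
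\[
  F^\star-\calL(z^k)\le\norm{r_y^k}\,\norm{y^k-v}\le\frac{\norm{r_y^k}(\norm{r_x^k}+\norm{r_y^k})}\alpha\le\frac{(1+\omega_k)E_k}\alpha\le\frac{2E_k}\alpha.
\]
Therefore $\calW(k)\ge E_k/2$, and Proposition~\ref{prop:up} yields, for $N<k<2N$,
\[
  \calW(k+1)\le\frac{1+4h^2}{1-4h^2}\calW(k)\le\e^{1/(2m)}\calW(k).
\]
Since $\omega_{2N}=1$, we conclude that $\norm{r^{2N}}^2\le2E_{2N}\le4\calW(2N)\lesssim M^2\e^{-N/(2m)}$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\paragraph{Part (i).}
Let $\calH=\calG=\reals^N$, let $U$ be the closed unit ball, and let $(Lx)_i=(x_i-x_{i-1})/2$, where $x_0=0$. Put
\[
  b=\frac{(1,0,\dots,0)}{2\sqrt N},\qquad f=\iota_U,\qquad g^*=\inner b\cdot+\iota_U,\qquad z^0=0.
\]
The unit vector $x^\star=(1,\dots,1)/\sqrt N$ satisfies $Lx^\star=b$, so $(x^\star,0)$ is a KKT point. Projection onto $U$ only rescales a vector. By induction, $x^k$ is therefore supported on the first $k-1$ coordinates and $y^k$ on the first $k$. In particular, the last coordinate of $x^N$ vanishes, and so
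\[
  \norm{Lx^N-b}\ge\inner{x^\star}{b-Lx^N}=\frac1{2N}.
\]
For every $r\in Az^N$, inequality \eqref{eq:subgrad} with $u=x^\star$ gives $\norm{Lx^N-b}\le2\sqrt2\norm r$. Hence $\norm r\ge1/(6N)$.

\medskip
For the other two parts, let $\calH=\calG=\reals$ and let $L$ be multiplication by $\lambda=(2\Gamma N)^{-1/2}$. If $f=g^*=0$, then the origin is a KKT point, $\dist(0,Az)=\lambda\norm z$, and \eqref{eq:CP} reads $z^k=G_kz^{k-1}$ with
\[
  G_k=\begin{bmatrix}1&-\tau_k\lambda\\ \sigma_k\lambda&1-(1+\theta_k)\tau_k\sigma_k\lambda^2\end{bmatrix}.
\]

\paragraph{Part (ii).}
In the coordinates $(x/\sqrt\tau,y/\sqrt\sigma)$, the matrix $G=G_k$ is a rotation multiplied by $\sqrt{1+\tau\sigma\lambda^2}$, plus a matrix of norm at most $\Gamma\lambda^2$. Its smallest singular value in these coordinates is thus at least $1-1/(2N)$. Let $z^N=(0,1/4)$ if $\tau\le\sigma$ and $z^N=(1/4,0)$ otherwise, and define $z^{k-1}=G^{-1}z^k$. Since $(1-1/(2N))^N\ge1/2$, we have $\norm{z^k}\le1/2$ for $0\le k\le N$. These points are therefore also the iterates for $f=g^*=\iota_{[-1,1]}$, and the final residual is $\lambda/4\ge1/(6\sqrt{\Gamma N})$.

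\paragraph{Part (iii).}
We have $\det G_k=1-\theta_k\tau_k\sigma_k\lambda^2\ge1-1/(2N)$. Hence $G_N\cdots G_1$ has determinant at least $1/2$, and so its norm is at least $1/\sqrt2$. For a suitable unit vector $z^0$, the final residual is at least $\lambda/\sqrt2=1/(2\sqrt{\Gamma N})$.\qed

\section{Conclusion and future work}\label{sec:conclusion}

When one domain is bounded, the slow last iterate of the Chambolle--Pock method is a consequence of keeping the step sizes constant. Lowering and then restoring their ratio gives the optimal residual rate $O(1/N)$ and, on sharp problems, a complexity linear in the condition number.

Several questions remain. The numerical constants produced by our proofs are large, and we make no claim about practical performance. Computer-assisted Lyapunov analysis~\cite{AutoLyap} may help to identify the best schedule and its exact constant. Our schedules also require the horizon in advance, and the geometric one requires a lower bound on $\alpha$. We do not know the best rate that a single schedule can guarantee at every iteration, or whether the results extend to the extrapolation parameters $\theta\ne1$ of~\cite{BUG26,U26}. Finally, Theorem~\ref{thm:lower}(iii) leaves open whether very long steps, with $\Gamma$ growing in $N$, can accelerate the method when both domains are unbounded.

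\end{document}
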